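\documentclass{amsart}
\usepackage{amssymb,amsmath,esint,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\rm max}}

\begin{document}

\title[Keller--Segel--fluid systems with sensitivities of arbitrary size]{Keller--Segel--fluid systems with tensor-valued sensitivities of arbitrary size in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B53, 35K57, 35Q35, 35Q92}
\keywords{Keller--Segel--(Navier--)Stokes system, tensor-valued sensitivity, uniform boundedness, Liouville theorem}

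\begin{abstract}
We study Keller--Segel systems in bounded domains of dimension $d\ge3$ with a tensor-valued sensitivity $S(x,n,c)$ such that $c|S|\to0$ as $c\to\infty$. No smallness, sign or symmetry condition is imposed on $S$ or on the data. We prove that all solutions are global and bounded whenever the relaxation time of the signal lies in $[0,\tau_0]$, where $\tau_0>0$ is independent of the data and of the domain. In three dimensions this remains true under Stokes coupling, and under Navier--Stokes coupling a singularity can occur only if the velocity itself blows up. The decay condition cannot be weakened to boundedness of $c|S|$. The main step is a Liouville theorem for ancient solutions of drift--diffusion equations, which uses no Lyapunov functional and no information on the direction of the drift.
\end{abstract}
\maketitle

\section{Introduction}

Whether a Keller--Segel system \cite{KS} forms singularities depends on how cells respond to a signal that is already abundant. In the model
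\[
n_t=\Delta n-\nabla\cdot(n\chi(c)\nabla c),\qquad \tau c_t=\Delta c-c+n,
\]
aggregation raises $c$, and a decaying sensitivity $\chi$ then weakens the drift that caused the aggregation. For planar domains and $\tau=0$, Fujie and Senba \cite{FS1} proved that the condition $\chi(s)\to0$ as $s\to\infty$ excludes blow-up. They obtained a radial counterpart for small $\tau>0$ in \cite{FS2}. Ahn and Hwang \cite{AH1} extended the result for $\tau=0$ to the two-dimensional Keller--Segel--Navier--Stokes system with a tensor-valued sensitivity satisfying $|S|\le s_0(s_1+c)^{-\gamma}$, $\gamma>\frac12$, and later to an arbitrary rate of decay \cite{AH2}. In all of these results the sensitivity may be arbitrarily large on bounded ranges of the signal.

In dimensions $d\ge3$ mere decay is not enough. Nagai and Senba \cite{NS} found finite-time blow-up for $\tau=0$ and $\chi(s)=\chi_0/s$ with $\chi_0>\frac{2d}{d-2}$. It is therefore natural to ask whether any faster decay prevents blow-up, regardless of the size of the sensitivity. Boundedness for $\tau=1$, $\chi(s)\le s_0(s_1+s)^{-\gamma}$, $\gamma>1$ and arbitrary $s_0$ was asserted in \cite{W10}. Mizukami and Yokota \cite{MY} pointed out a gap in that proof and established the statement under a smallness condition on $s_0$. Size restrictions also appear in the parabolic--elliptic theory \cite{FWY} and in the fluid-coupled result \cite{BLM}; see \cite{CRS,LW} for further work on scalar sensitivities. A condition involving only large values of $c$ was obtained by Fujie and Senba \cite{FS3}, for scalar sensitivities in convex domains and in the regime where the cells relax much faster than the signal. For tensor-valued sensitivities in three dimensions, the known boundedness results require small data \cite{CL} or saturation at large cell densities \cite{WX,W18}.

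In this paper we answer the question affirmatively for elliptic signals and for parabolic signals that relax quickly. We allow general tensors and fluid coupling. In a bounded smooth domain $\Omega\subset\R^d$ we consider
\begin{equation}\label{SYS}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot\bigl(nS(x,n,c)\nabla c\bigr),\\
\tau c_t+u\cdot\nabla c=\Delta c-c+n,\\
u_t+\kappa(u\cdot\nabla)u=\Delta u-\nabla\pi+n\nabla\Phi,\qquad \nabla\cdot u=0,
\end{cases}
\end{equation}
where $\tau\ge0$ and $\kappa\in\R$, with the boundary conditions
\begin{equation}\label{BC}
\bigl(\nabla n-nS(x,n,c)\nabla c\bigr)\cdot\nu=0,\qquad\nabla c\cdot\nu=0,\qquad u=0\qquad\text{on }\partial\Omega.
\end{equation}
For $\tau=0$ and $\kappa=1$ this is the system of \cite{AH1}. We call it \emph{fluid-free} if $u\equiv0\equiv\nabla\Phi$, and we consider fluid coupling only for $d=3$. The potential and the initial data satisfy
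\begin{equation}\label{DATA}
\Phi\in C^2(\overline\Omega),\qquad 0\le n_0,c_0\in W^{1,\infty}(\Omega),\quad n_0\not\equiv0,\qquad u_0\in D(A^\alpha),\quad\alpha\in(\tfrac34,1),
\end{equation}
where $A$ is the Stokes operator in $L^2_\sigma(\Omega)$ and $c_0$ is omitted if $\tau=0$. We fix a continuous function $\chi:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{CHI}
s\chi(s)\to0\quad\text{as }s\to\infty,
\end{equation}
and we assume that
\begin{equation}\label{SENS}
S\in C^2(\overline\Omega\times[0,\infty)^2;\R^{d\times d}),\qquad |S(x,\rho,s)|\le\chi(s)\quad\text{for all }x,\rho,s.
\end{equation}
In particular, $|S|\le s_0(s_1+c)^{-\gamma}$ is admitted for all $s_0>0$, $s_1>0$ and $\gamma>1$. A solution is called \emph{bounded} if
\[
\sup_{t>0}\Bigl(\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{L^\infty(\Omega)}\Bigr)<\infty .
\]

\begin{theorem}\label{THM1}
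Let $d\ge3$ and let $\chi$ satisfy \eqref{CHI}. There exists $\tau_0=\tau_0(d,\chi)>0$ such that the following holds for every $\tau\in[0,\tau_0]$, every bounded smooth domain $\Omega\subset\R^d$, every $S$ satisfying \eqref{SENS} and all data satisfying \eqref{DATA}.

\smallskip
\noindent\textbf{(i) Fluid-free case.} The classical solution of \eqref{SYS}--\eqref{BC} is global and bounded.

\smallskip
\noindent\textbf{(ii) Stokes coupling.} If $d=3$ and $\kappa=0$, the classical solution is global and bounded.

\smallskip
\noindent\textbf{(iii) Navier--Stokes coupling.} Let $d=3$ and $\kappa\in\R$, and let $\Tm$ be the maximal existence time. The classical solution is global and bounded if $\sup_{t<\Tm}\|u(\cdot,t)\|_{L^p(\Omega)}<\infty$ for some $p>3$. It is also global and bounded if $|\kappa|\le\kappa_0$, where $\kappa_0>0$ depends on $\Omega$, $\chi$ and the data.
\end{theorem}

Condition \eqref{CHI} cannot be replaced by boundedness of $s\chi(s)$. Indeed, the exploding solutions of \cite{NS} have a signal that is bounded away from zero \cite[Lem.~2.1]{FWY}, so their sensitivity may be smoothed near $c=0$. We stress that $\tau_0$ does not depend on the data, so that for $0<\tau\le\tau_0$ the theorem covers \emph{all} solutions of a fixed fully parabolic system. We do not know whether it holds for $\tau>\tau_0$. In particular, the question of \cite{W10,MY} with $\tau=1$ is not settled here.

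The planar proofs exploit that the mass is invariant under the scaling of the system. For $d\ge3$ the mass is supercritical, and the usual weighted $L^p$ functionals require smallness. We use a rescaling argument instead, which reduces Theorem~\ref{THM1} to the following statement. Here $G$ is the fundamental solution of $-\Delta$ in $\R^d$.

\begin{theorem}\label{THM2}
Let $d\ge3$ and let $\chi$ satisfy \eqref{CHI}. Let $b\in L^\infty(\R^d\times(-\infty,0];\R^d)$, and let $n\ge0$ be a continuous weak solution of
\begin{equation}\label{FP}
n_t=\Delta n-\nabla\cdot(nb)
\end{equation}
in $\R^d\times(-\infty,0]$. Suppose that $w(\cdot,t):=G*n(\cdot,t)$ is finite and that $|b|\le\chi(w)|\nabla w|$ a.e. Then $n\equiv0$.
\end{theorem}

The proof has three steps. First, we pass to a counterexample whose background signal level is as high as possible. In it, every ball containing a definite amount of mass is regular, because this mass lifts the signal above the critical level. Second, a relative entropy comparison with the heat flow shows that all concentrations leak mass and that the leaks almost add up. This limits the number of concentrations and gives a scale-invariant $L^{7/4}$ estimate. Third, since $\frac74>\frac32$, the flux $nb$ is negligible at scales where the mass is small, and an iteration gives $n\equiv0$.

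Several ingredients are borrowed. The rescaling and point selection follow \cite{PQS}, and the use of a minimal counterexample is inspired by \cite{KM}. The entropy inequality in Lemma~\ref{LEAK} is a version with a source term of a Girsanov-type estimate, cf.\ \cite{BRS}. The final iteration is in the spirit of \cite{CKN}. The idea that local mass weakens the drift by raising the signal goes back to \cite{FS1}.

Section~\ref{S:Prelim} collects the linear estimates that we need. Theorem~\ref{THM2} is proved in Section~\ref{S:Liou}, and Theorem~\ref{THM1} in Section~\ref{S:Glob}.

\section{Preliminary}\label{S:Prelim}

Replacing $\chi(s)$ by $\sup_{s'\ge s}\chi(s')+e^{-s}$, we assume from now on that $\chi$ is positive and nonincreasing. We put
\[
\omega(s):=(1+s)\chi(s),\qquad\Lambda:=\sup\omega,
\]
so that $\omega(s)\to0$ as $s\to\infty$. For $z=(x,t)$ we write $Q_r(z)=B_r(x)\times(t-r^2,t]$, and we omit the center if it is the origin.

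We start with local existence, which follows from the standard fixed point arguments; cf.\ \cite[Lem.~2.1]{AH1} and \cite[Lem.~2.1]{AH2} for $\tau=0$, and \cite{Am} for the parabolic theory.

\begin{lemma}\label{LWP}
Assume \eqref{DATA} and \eqref{SENS}. There are $\Tm\in(0,\infty]$ and a classical solution of \eqref{SYS}--\eqref{BC} on $(0,\Tm)$, unique up to normalization of $\pi$, with $n,c\ge0$ and $\int_\Omega n(\cdot,t)=\int_\Omega n_0$. The quantity $\|n\|_{L^\infty(\Omega)}+\|c\|_{W^{1,\infty}(\Omega)}+\|u\|_{L^\infty(\Omega)}$ is bounded on $(0,T]$ for each $T<\Tm$, and it is unbounded on $(0,\Tm)$ if $\Tm<\infty$.
\end{lemma}

Next, we bound a solution of \eqref{FP} by its mass at the \emph{final} time.

\begin{lemma}\label{LOCAL}
Let $n\ge0$ be a continuous weak solution of \eqref{FP} in $Q_{3r}$, with $r|b|\le B$. There are $C$ and $\vartheta\in(0,1)$, depending only on $d$ and $B$, such that
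\[
\sup_{Q_r}n+r^\vartheta[n]_{C^{\vartheta,\vartheta/2}(Q_r)}\le Cr^{-d}\int_{B_{3r}}n(\cdot,0).
\]
The same holds if the differential operators are those of a metric that is close to the Euclidean one in the scaled Lipschitz norm.
\end{lemma}

\begin{proof}
Let $r=1$ and $\psi=(9-|x|^2)_+^2$. Then $\Delta\psi-B|\nabla\psi|\ge-C\psi$, because the left-hand side is positive near $|x|=3$. Hence $e^{Ct}\int n\psi$ is nondecreasing, and $\int_{B_2}n(\cdot,t)\le C\int_{B_3}n(\cdot,0)$ for $-4\le t\le0$. The claim now follows from the local boundedness and H\"older estimates for equations with bounded coefficients \cite{AS}.
\end{proof}

We also use the Harnack inequality of \cite{AS} for \eqref{FP} with bounded drift. A nonnegative solution of the heat equation in $\R^d\times(-\infty,0]$ has the form $\int e^{x\cdot\xi+t|\xi|^2}d\mu(\xi)$ with a measure $\mu\ge0$, see \cite{LZ}. This has the following consequence.

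\begin{lemma}\label{ANC}
A nonnegative solution of the heat equation in $\R^d\times(-\infty,0]$ that grows at most polynomially at $t=0$ is constant.
\end{lemma}

Finally, we recall some semigroup estimates in $\Omega$, writing $\|\cdot\|_p$ for $L^p$ norms. Let $v$ be a bounded solenoidal field vanishing on $\partial\Omega$. By the maximum principle and Nash's argument \cite{Nash}, the solution $f$ of $f_s+v\cdot\nabla f=\Delta f$ with Neumann condition satisfies
\begin{equation}\label{NASH}
\|f(s)\|_\infty\le\min\bigl\{\|f(0)\|_\infty,\ C(1+s^{-d/2})\|f(0)\|_1\bigr\},
\end{equation}
where $C=C(\Omega)$ is independent of $v$. The Neumann heat semigroup satisfies (cf.\ \cite[Lem.~2.1]{Cao})
\begin{equation}\label{NEU}
\|\nabla e^{s\Delta}f\|_\infty\le C\|f\|_{W^{1,\infty}(\Omega)},\qquad
\|\nabla e^{s\Delta}f\|_\infty+\|e^{s\Delta}\nabla\cdot F\|_\infty\le Cs^{-1/2}(\|f\|_\infty+\|F\|_\infty),
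\end{equation}
where $e^{s\Delta}\nabla\cdot$ is defined by duality. For $d=3$ and $1<r<\infty$, the Stokes semigroup and the Helmholtz projection $\mathcal P$ satisfy, with some $\mu>0$,
\begin{equation}\label{STO}
\|e^{-sA}\mathcal Pf\|_\infty\le Ce^{-\mu s}s^{-\frac3{2r}}\|f\|_r,\qquad
\|e^{-sA}\mathcal P\nabla\cdot F\|_\infty\le Ce^{-\mu s}s^{-\frac12-\frac3{2r}}\|F\|_r,
\end{equation}
see \cite{Giga}.

\section{A Liouville Theorem: Proof of Theorem~\ref{THM2}}\label{S:Liou}

In this section all times are nonpositive, $e^{s\Delta}$ is the heat semigroup on $\R^d$, and $C$ depends only on $d$, $\chi$ and the indicated parameters.

For $K\ge0$, let $\cA_K$ be the set of pairs $(n,b)$ as in Theorem~\ref{THM2} that satisfy
\[
|b|\le\beta:=\chi(K+w)|\nabla w| .
\]
The sets $\cA_K$ decrease with $K$. They are invariant under
\[
(n,b)\mapsto\bigl(r^2n,\,rb\bigr)(x_0+rx,\,t_0+r^2t),\qquad r>0,\quad t_0\le0.
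\]
We call $\cA_K$ \emph{trivial} if $n\equiv0$ for all of its elements, and we have to show that $\cA_0$ is trivial.

By Lemma~\ref{LOCAL}, $n(y,t)\le C\int_{B_{3R}(y)}n(\cdot,0)$ for $t>-R^2$, with $C$ depending on $R$ and $\|b\|_\infty$. So $w$ is finite everywhere as soon as $w(0,0)<\infty$, and $w$ and $\nabla w$ are continuous by dominated convergence. We introduce the scale-invariant mass
\[
m(x,t,r):=r^{2-d}\int_{B_r(x)}n(\cdot,t).
\]
The form of $G$ gives
\begin{equation}\label{POT}
m(x,t,r)\le C\inf_{B_{3r}(x)}w(\cdot,t),\qquad\lim_{r\to\infty}m(x,t,r)=0,\qquad|\nabla w(x,t)|\le C\sup_{B_1(x)}n(\cdot,t)+Cw(x,t).
\end{equation}

We begin with a compactness property, which identifies a critical level of the signal.

\begin{lemma}\label{COMP}
Let $(n_k,b_k)\in\cA_{K_k}$. Suppose that $\rho_k\beta_k(z_k)\to\infty$, and that $K_k+w_k\ge K_k'$ in $Q_{\rho_k}(z_k)$, where $K_k'\to K'\in[0,\infty]$. Then $K'<\infty$ and $\cA_{K'}$ is not trivial.
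\end{lemma}

\begin{proof}
Write $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$. Let $z_k'$ maximize $(\rho_k-\|z-z_k\|)\beta_k(z)$ over $\overline{Q_{\rho_k}(z_k)}$, and set $D_k=\rho_k-\|z_k'-z_k\|$. Then $D_k\beta_k(z_k')\to\infty$, and $\beta_k\le2\beta_k(z_k')$ in $Q_{D_k/2}(z_k')$. After rescaling we may thus assume that
\[
\beta_k(0,0)=1,\qquad\beta_k\le2\quad\text{and}\quad c_k:=K_k+w_k\ge K_k'\quad\text{in }Q_{R_k},\qquad R_k\to\infty .
\]
By Lemma~\ref{LOCAL} and \eqref{POT}, $\sup_{Q_R}n_k\le C(R)c_k(0,0)$ for each $R$ and large $k$. Hence \eqref{POT} gives $1=\beta_k(0,0)\le C\omega(c_k(0,0))$. So $c_k(0,0)$ is bounded, and $K'<\infty$.

Along a subsequence, $n_k\to n$ locally uniformly and $b_k\rightharpoonup b$ weakly-$*$ in $L^\infty_{\rm loc}$. The limit solves \eqref{FP} with $|b|\le2$. By Fatou's lemma, $w=G*n$ is finite at the origin and therefore everywhere. We claim that
\begin{equation}\label{LIMSUP}
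\limsup_{k\to\infty}\beta_k(x,t)\le\chi(K'+w(x,t))|\nabla w(x,t)|\qquad\text{for all }(x,t).
\end{equation}
Fix $(x,t)$ and a subsequence that realizes the upper limit. By \eqref{POT}, $|\nabla c_k|\le C(1+c_k)$ locally. If $c_k(x,t)\to\infty$, then $\beta_k(x,t)\le C\omega(c_k(x,t))\to0$. Otherwise a further subsequence of $c_k(\cdot,t)$ converges in $C^1_{\rm loc}(\R^d)$ to a solution $c\ge K'$ of $-\Delta c=n(\cdot,t)$. By the Riesz decomposition, $c-K'-w(\cdot,t)$ is a nonnegative harmonic function, hence a constant. This proves \eqref{LIMSUP}.

It follows that $(n,b)\in\cA_{K'}$. At the origin \eqref{LIMSUP} gives $\nabla w(0,0)\ne0$, so $n\not\equiv0$.
\end{proof}

From now on we suppose, for contradiction, that $\cA_0$ is not trivial, and we set
\[
K:=\sup\{K'\ge0:\ \cA_{K'}\text{ is not trivial}\}.
\]
If $n\not\equiv0$, then $\beta(z)>0$ for some $z$. So Lemma~\ref{COMP}, applied with $K_k'=K_k\to K$ and sufficiently large $\rho_k$, shows that $K<\infty$ and that $\cA_K$ is not trivial. Since $\cA_{K+\delta}$ is trivial, the same lemma with $K_k=K$ and $K_k'=K+\delta$ shows that for every $\delta>0$ and all $(n,b)\in\cA_K$,
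\begin{equation}\label{REG}
w\ge\delta\ \text{ in }Q_\rho(z)\quad\Longrightarrow\quad\beta(z)\le\frac{C(\delta)}\rho .
\end{equation}
In the rest of this section, $(n,b)$ is an arbitrary element of $\cA_K$.

Our first consequence of \eqref{REG} is that mass cannot enter a ball quickly.

\begin{lemma}\label{BACK}
For each $\delta>0$ there is $\theta\in(0,1)$ such that $m(x_0,t_0,r)\ge\delta$ implies $w\ge\theta$ in $B_{3r}(x_0)\times[t_0-\theta r^2,t_0]$. Consequently, $|b|\le C(\delta)/r$ in $B_{2r}(x_0)\times[t_0-\frac12\theta r^2,t_0]$.
\end{lemma}

\begin{proof}
The second statement follows from the first and \eqref{REG}. For the first, let $(x_0,t_0,r)=(0,0,1)$ and write $N(t,s)=\int_{B_s}n(\cdot,t)$. Suppose that $w(x_1,t_1)<\theta$ for some $x_1\in B_3$ and $t_1\in[-\theta,0]$. By \eqref{POT},
\begin{equation}\label{EMPTY}
N(t_1,s)\le C\theta s^{d-2}\qquad\text{for all }s\ge1 .
\end{equation}
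Since $s^{2-d}N(t,s)\le Cw(0,t)$, the function $\mu(t)=\sup_{s\ge1}s^{1-d}N(t,s)$ is continuous and the supremum is attained. For small $\theta$ we have $\mu(t_1)<\delta\le\mu(0)$. Let $t_2>t_1$ be the first time with $\mu(t_2)=\delta$, and choose $s\ge1$ with $N(t_2,s)=\delta s^{d-1}$. By \eqref{EMPTY}, for small $\theta$ there is a last time $t_3\in(t_1,t_2)$ with $N(t_3,2s)=\frac\delta2s^{d-1}$. Thus
\[
\tfrac\delta2s^{d-1}\le N(t,2s)\le\delta(2s)^{d-1}\qquad\text{for }t\in[t_3,t_2].
\]
By \eqref{POT}, $w\ge\delta/C$ in $B_{3s}\times[t_3,t_2]$. So \eqref{REG} gives $|b|\le C_1(t-t_3)^{-1/2}$ in $B_{2s}\times(t_3,t_2]$, with $C_1=C_1(\delta)$.

Let $\phi$ be smooth and nonincreasing, with $\phi=1$ on $(-\infty,\frac32]$ and $\phi=0$ on $[2,\infty)$. Assume that $2C_1\sqrt\theta\le\frac12$, and set
\[
\psi(x,t)=\phi\Bigl(\frac{|x|+2C_1\sqrt{t-t_3}}{s}\Bigr).
\]
Then $\psi=1$ in $B_s$, $\psi=0$ outside $B_{2s}$, $\psi_t+b\cdot\nabla\psi\le0$ and $|\Delta\psi|\le C$. Testing \eqref{FP} with $\psi$ yields
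\[
\delta s^{d-1}=N(t_2,s)\le\tfrac\delta2s^{d-1}+C\theta\delta(2s)^{d-1},
\]
which is false for small $\theta$.
\end{proof}

Next, we show that a ball which carries mass is completely regular.

\begin{lemma}\label{STRUCT}
\begin{enumerate}[(i)]
\item There is $M=M(d,\chi)$ such that $m(x,t,r)\le M$ for all $x,t,r$. Moreover, $n$ is bounded.
\item For each $\delta>0$ there is $\theta\in(0,1)$ such that $m(x_0,t_0,r)\ge\delta$ implies
\[
\theta\le r^2n\le\theta^{-1}\qquad\text{in }B_r(x_0)\times[t_0-\theta r^2,t_0].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $m(x,t,R)\ge1$, then Lemmas~\ref{BACK} and~\ref{LOCAL} give $n(\cdot,t)\le CR^{-2}m(x,t,2R)$ in $B_R(x)$. Let $\ell\ge1$ and $m(x,t,r)\ge\ell^{d-2}$. Then $R=\ell r$ is admissible, and we obtain
\[
m(x,t,r)\le C\ell^{-2}m(x,t,2\ell r).
\]
Fix $\ell$ with $C\ell^{-2}\le1$ and set $M=\ell^{d-2}$. If $m(x,t,r)\ge M$, then $m(x,t,(2\ell)^jr)\ge M$ for all $j$, contradicting \eqref{POT}. Since $b$ is bounded, Lemma~\ref{LOCAL} now shows that $n$ is bounded.

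(ii) Let $(x_0,t_0,r)=(0,0,1)$. By (i) and Lemmas~\ref{BACK} and~\ref{LOCAL}, there is $\theta_0=\theta_0(\delta)$ such that $|b|$ and a H\"older norm of $n$ are bounded by $C(\delta)$ in $B_{3/2}\times[-\theta_0,0]$. Some $x_1\in B_1$ satisfies $n(x_1,0)\ge\delta/|B_1|$. Hence $n(x_1,-2\theta_1)\ge\delta/(2|B_1|)$ for some $\theta_1=\theta_1(\delta)<\theta_0/3$. The Harnack inequality gives $n\ge1/C(\delta)$ in $B_1\times[-\theta_1,0]$.
\end{proof}

We now estimate Gaussian averages of $|b|^2$. Let
\[
\Sigma(x,t,r):=\sum_{j\ge0}2^{-j}m(x,t,2^jr)\le2M .
\]

\begin{lemma}\label{DRIFT}
For all $x$, $t$ and $r,s>0$, the function $f=|b(\cdot,t)|^2$ satisfies
\[
e^{r^2\Delta}f(x)\le Cr^{-2}\Sigma(x,t,r),\qquad\fint_{B_r(x)}e^{s\Delta}f\le Cr^{-2}\Sigma\bigl(x,t,\sqrt{r^2+s}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $|b|\le\beta$ everywhere, so that $|b|\le\Lambda|\nabla w|/(1+w)$. Write $w=w_1+w_2$ with $w_1=G*(n\mathbf 1_{B_{2r}(x)})$. Testing the equation for $w_1$ with $w_1/(1+w_1)$ gives
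\[
\int\frac{|\nabla w_1|^2}{(1+w_1)^2}\le\int_{B_{2r}(x)}n .
\]
In $B_r(x)$ we have $|\nabla w_2|\le Cr^{-1}\Sigma(x,t,r)$. Since $\Sigma\le2M$, it follows that $r^{2-d}\int_{B_r(x)}f\le C\Sigma(x,t,r)$. We apply this with the radii $2^ir$, use $\Sigma(x,t,2^ir)\le2^i\Sigma(x,t,r)$, and sum against the Gaussian. This gives the first inequality. The second follows from the first, because $\fint_{B_r(x)}g\le Ce^{r^2\Delta}g(x)$ for $g\ge0$.
\end{proof}

Given a final time $T\le0$, we define for $t\le T$ and $\lambda>0$
\[
\cK_\lambda(x,t):=\int_0^{\min\{\lambda^2,T-t\}}e^{s\Delta}\bigl(|b(\cdot,t+s)|^2\bigr)(x)\,ds,\qquad\cK:=\cK_\infty .
\]
By Lemma~\ref{DRIFT},
\begin{equation}\label{KAV}
\fint_{B_r(x)}\cK_\lambda(\cdot,t)\le C\lambda^2r^{-2}.
\end{equation}
The next lemma is the key estimate. It says that a space-time set on which $n\ge L$ releases mass at the rate $L^2$ per unit volume, and that this mass can be found again at time $T$.

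\begin{lemma}\label{LEAK}
Let $T\le0$ and $L>0$. Let $E\subset B_2\times[T-4,T]$ be a set of positive measure on which $n\ge L$. Then
\[
L^2|E|\le C\ln(2+L)\,\exp\Bigl(\fint_E\cK\Bigr)\int_{\R^d}e^{-|x|}n(x,T)\,dx .
\]
\end{lemma}

\begin{proof}
Let $g=L^2\mathbf 1_E$ and $I=L^2|E|$. Let $\sigma$ solve $\sigma_t=\Delta\sigma+g$ with $\sigma(\cdot,T-4)=0$. We have $g\le L\min\{L,n\}$, and $e^{s\Delta}n(\cdot,t)\le C/s$ by Lemma~\ref{STRUCT}(i). Therefore
\begin{equation}\label{SIG}
\sigma\le L\int_0^4\min\{L,C/s\}\,ds\le CL\ln(2+L).
\end{equation}
With $\ell=\ln(\sigma/n)$, the two equations give
\[
\frac d{dt}\int\sigma\ell=-\int\sigma|\nabla\ell|^2-\int\sigma b\cdot\nabla\ell+\int g(1+\ell)\le\frac14\int\sigma|b|^2+\int g(1+\ell).
\]
To justify this, note that $\sigma$ has Gaussian decay and that $n$ and $b$ are bounded. Moreover, $n$ may be replaced by $n+\eta$ with $\eta>0$, which solves \eqref{FP} with the smaller drift $bn/(n+\eta)$; we let $\eta\to0$ at the end.

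By Duhamel's formula, $\iint\sigma|b|^2=\iint g\cK$. By \eqref{SIG}, $\ell\le\ln(C\ln(2+L))$ on $E$. Hence
\[
\int(\sigma\ell)(\cdot,T)\le I\Bigl(\fint_E\cK+\ln\bigl(C\ln(2+L)\bigr)\Bigr).
\]
On the other hand, $\int\sigma(\cdot,T)=I$ and $\int|x|\sigma(\cdot,T)\le CI$. So Jensen's inequality gives
\[
\int(\sigma\ell)(\cdot,T)\ge I\ln\frac{I}{\int e^{-|x|}n(\cdot,T)}-CI .
\]
Comparing the two bounds completes the proof.
\end{proof}

As a first application, mass cannot leave a ball quickly either.

\begin{cor}\label{PERS}
Let $m(x_0,t_0,r)\ge\delta$ and $t_0\le T\le\min\{t_0+r^2,0\}$. Then $m(x_0,T,s)\ge1/C(\delta)$ for some $s\ge r$. In particular, $n(\cdot,T)\le C(\delta)r^{-2}$ in $B_r(x_0)$.
\end{cor}

\begin{proof}
Let $x_0=0$ and $r=1$. By Lemma~\ref{STRUCT}(ii), $n\ge\theta$ on $E=B_1\times[t_0-\theta,t_0]$. By \eqref{KAV} with $\lambda=2$, $\fint_E\cK\le C$. So Lemma~\ref{LEAK} yields
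\[
\frac1{C(\delta)}\le\int e^{-|x|}n(\cdot,T)\le C\sup_{s\ge1}m(0,T,s).
\]
The last assertion follows from Lemma~\ref{STRUCT}(ii).
\end{proof}

Next, we count the concentrations in a cylinder of small mass. We fix $q:=\frac74$ and set
\[
H(R):=\sup\Bigl\{r^{2q-d-2}\iint_{Q_r(z)}n^q:\ 0<r\le R,\ z\in\R^d\times(-\infty,0]\Bigr\}.
\]
This is finite because $n$ is bounded.

\begin{proposition}\label{KEY}
There are $\eps_1>0$ and $C$ such that the following holds. If $0<\eps\le\eps_1$, $-1<T\le0$ and
\begin{equation}\label{SMALL}
m(0,t,s)\le\eps\sqrt s\qquad\text{for all }s\ge1\text{ and }t\in[-1,T],
\end{equation}
then
\[
\int_{-1}^T\int_{B_1}n^q\le C\eps\bigl(1+H(1)\bigr).
\]
\end{proposition}

\begin{proof}
Let $D=B_1\times[-1,T]$. We choose $\delta>0$ below and take $\eps_1=\delta$. For $z=(x,t)\in D$, let $\rho(z)$ be the largest $r\in\{1,\frac12,\frac14,\dots\}$ such that
\[
m(x,t',r)\ge\delta\quad\text{for some }t'\in[t,\min\{t+r^2,T\}],
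\]
and let $\rho(z)=0$ if there is no such $r$. We put $D_\rho=\{z\in D:\rho(z)=\rho\}$. Note that \eqref{SMALL} gives $\int e^{-|x|}n(\cdot,T)\le C\eps$.

\smallskip
$\bullet$ \emph{Step 1: The drift at scales above $\rho(z)$.}
Let $z=(x,t)\in D$ and $0<\lambda\le1$ with $\lambda\ge\rho(z)$. Let $z'=(x',t')$ satisfy $|x'-x|\le\lambda$, $|t'-t|\le\lambda^2$ and $t'\le T$. We claim that, for a suitable $\delta=\delta(d,\chi)$,
\begin{equation}\label{KLOG}
\cK(z')\le\cK_{2\lambda}(z')+\tfrac18\ln\tfrac2\lambda .
\end{equation}
Let $4\lambda^2\le s\le T-t'$. Then $s\le2$ and $t\le t'+s\le t+2s$. For $j\ge0$, let $r_j$ be the integer power of $2$ in $[2^{j+1}\sqrt s,2^{j+2}\sqrt s)$. Then $r_j>\rho(z)$ and
\[
m(x',t'+s,2^j\sqrt s)\le Cm(x,t'+s,r_j).
\]
If $r_j\le1$, the right-hand side is at most $C\delta$ by the definition of $\rho(z)$. If $r_j>1$, it is at most $C\eps2^{j/2}$ by \eqref{SMALL}. Thus $\Sigma(x',t'+s,\sqrt s)\le C\delta$, and Lemma~\ref{DRIFT} gives
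\[
\cK(z')-\cK_{2\lambda}(z')\le C\delta\ln\tfrac2\lambda ,
\]
with $C$ independent of $\delta$. We fix $\delta$ such that $C\delta\le\frac18$.

\smallskip
$\bullet$ \emph{Step 2: The sets $D_\rho$ with $\rho>0$.}
Choose a maximal family of points $(x_i,t_i)\in D_\rho$, $1\le i\le J$, such that $|x_i-x_j|>2\rho$ or $|t_i-t_j|>2\rho^2$ whenever $i\ne j$. Then $D_\rho$ is covered by $CJ$ cylinders of radius $\rho$.

For each $i$ there is $t_i'\in[t_i,\min\{t_i+\rho^2,T\}]$ with $m(x_i,t_i',\rho)\ge\delta$. By Lemma~\ref{STRUCT}(ii), $n\ge\theta\rho^{-2}$ on the pairwise disjoint cylinders
\[
E_i=B_\rho(x_i)\times[t_i'-\theta\rho^2,t_i'].
\]
By \eqref{KLOG} with $\lambda=\rho$ and by \eqref{KAV}, we have $\fint_{E_i}\cK\le C+\frac18\ln\frac2\rho$. Lemma~\ref{LEAK} with $E=\bigcup_iE_i$ and $L=\theta\rho^{-2}$ now gives
\[
J\rho^{d-2}\le C\eps\rho^{-1/8}\ln\tfrac2\rho\le C\eps\rho^{-1/4}.
\]
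Since $d+2-2q=d-\frac32$, we conclude that
\[
\iint_{D_\rho}n^q\le CJH(1)\rho^{d-3/2}\le C\eps H(1)\rho^{1/4}.
\]
These bounds are summable over $\rho\in\{1,\frac12,\frac14,\dots\}$.

\smallskip
$\bullet$ \emph{Step 3: The set $D_0$.}
Let $L\ge1$ and $E=D_0\cap\{n\ge L\}$. The second inequality in Lemma~\ref{DRIFT} and \eqref{SMALL} give $\iint_D\cK_{2/L}\le C\eps L^{-2}$. So either $L^2|E|\le\eps$, or $\fint_E\cK_{2/L}\le C$. In the latter case we use \eqref{KLOG} with $z'=z$ and $\lambda=1/L$, and apply Lemma~\ref{LEAK}. In both cases,
\[
L^2|E|\le C\eps L^{1/8}\ln(2+L)\le C\eps L^{1/6}.
\]
Since $q-2+\frac16<0$, summing over $L=1,2,4,\dots$ yields $\iint_{D_0\cap\{n\ge1\}}n^q\le C\eps$. Finally,
\[
\iint_{D\cap\{n<1\}}n^q\le\iint_Dn\le\eps .\qedhere
\]
\end{proof}

Combining this with Corollary~\ref{PERS}, we obtain a scale-invariant bound.

\begin{cor}\label{MORREY}
There is $C$ such that $H(R)\le C$ for all $R>0$.
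\end{cor}

\begin{proof}
Fix $\eps\le\eps_1$ such that $C\eps\le\frac12$ in Proposition~\ref{KEY}. Consider a cylinder of radius at most $R$ and rescale it to $Q_1$. The number $H(1)$ of the rescaled solution is at most the number $H(R)$ of the original one.

Let $t_1$ be the infimum of the times $t\in[-1,0]$ at which $m(0,t,s)>\eps\sqrt s$ for some $s\ge1$, and let $t_1=0$ if there is no such time. If $t_1>-1$, then \eqref{SMALL} holds with $T=t_1$. For $t_1<t\le0$, Corollary~\ref{PERS} gives $n(\cdot,t)\le C$ in $B_1$. Hence
\[
\iint_{Q_1}n^q\le\tfrac12\bigl(1+H(R)\bigr)+C .
\]
Taking the supremum over all such cylinders and using $H(R)<\infty$, we obtain the claim.
\end{proof}

It remains to show that small mass decays from one scale to the next.

\begin{proof}[\bf Proof of Theorem~\ref{THM2}]
Let $(n,b)\in\cA_K$ with $n\not\equiv0$, and set
\[
Y(R):=\sup\bigl\{\sqrt{R/s}\;m(0,t,s):\ s\ge R,\ -R^2\le t\le0\bigr\}.
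\]
We claim that there are $\eps_2>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{DECAY}
Y(R)\le\eps_2\quad\Longrightarrow\quad Y(\theta R)\le\tfrac12Y(R).
\end{equation}
We may take $R=1$ and assume that $0<\eps:=Y(1)\le\min\{\eps_1,1\}$. Proposition~\ref{KEY} and Corollary~\ref{MORREY} give $\iint_{Q_1}n^q\le C\eps$.

Write $w=w_1+w_2$ with $w_1=G*(n\mathbf 1_{B_1})$. Then $|\nabla w_2|\le C\eps$ in $Q_{1/2}$. Let $\mathcal M$ be the maximal operator in $x$. Splitting the convolution at radius $r$ as in \cite{Hed} and using $m\le M$, we get $|\nabla w_1|\le Cr\mathcal M(n\mathbf 1_{B_1})+C/r$ for all $r>0$. Thus $|\nabla w_1|^2\le C\mathcal M(n\mathbf 1_{B_1})$. Also, $\nabla G\in L^p_{\rm loc}$ for $p=1+\frac1d$. Therefore
\[
\iint_{Q_1}|\nabla w_1|^{2q}\le C\eps,\qquad\iint_{Q_1}|\nabla w_1|^p\le C\eps^p .
\]
The conjugate exponent $q'=\frac73$ lies strictly between $p$ and $2q=\frac72$. By interpolation, $\iint_{Q_1}|\nabla w_1|^{q'}\le C\eps^{1+a}$ for some $a=a(d)\in(0,1)$. Since $|b|\le\chi(0)|\nabla w|$, H\"older's inequality gives
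\begin{equation}\label{FLUX}
\iint_{Q_{1/2}}n|b|\le C\eps^{1+\sigma},\qquad\sigma:=a/q'>0 .
\end{equation}

Let $0<s\le\frac14$ and $-s^2\le t\le0$. We test \eqref{FP} up to time $t$ with $\zeta(x,t')\Gamma(x,t+s^2-t')$. Here $\Gamma$ is the heat kernel, and $\zeta$ is a cut-off function that equals $1$ on $B_{1/3}\times[-\frac18,0]$ and vanishes near the parabolic boundary of $Q_{1/2}$. The gradient of this test function is bounded by $Cs^{-d-1}$. Moreover, $\Gamma$ and $\nabla\Gamma$ are bounded by $C$ where the derivatives of $\zeta$ do not vanish. With \eqref{FLUX} we obtain
\[
m(0,t,s)\le Cs^2\eps+Cs^{1-d}\eps^{1+\sigma}.
\]
This trivially holds for $\frac14\le s\le1$ as well, and $m(0,t,s)\le\eps\sqrt s$ for $s\ge1$. Hence
\[
Y(\theta)\le C\sqrt\theta\,\eps+C\theta^{1-d}\eps^{1+\sigma}.
\]
Choosing first $\theta$ and then $\eps_2$ proves \eqref{DECAY}.

Finally, if $Y(R)>\eps_2$, then Corollary~\ref{PERS} with $T=0$ gives $m(0,0,s)\ge1/C$ for some $s\ge R$. By \eqref{POT}, this is impossible for large $R$. Given $r>0$, we may therefore iterate \eqref{DECAY} from $R=\theta^{-j}r$ and obtain $Y(r)\le2^{-j}\eps_2$ for all large $j$. So $Y\equiv0$, that is, $n\equiv0$. This contradiction shows that $\cA_0$ is trivial.
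\end{proof}

\section{Global Existence and Boundedness: Proof of Theorem~\ref{THM1}}\label{S:Glob}

We first regard the velocity as given. Let $U\ge1$. By a \emph{$U$-solution} we mean a nonnegative classical solution $(n,c)$ of the first two equations of \eqref{SYS} with \eqref{BC} on an interval $[0,T]$, for some $\tau\in[0,1]$, some $S$ satisfying \eqref{SENS} and some solenoidal $u$ vanishing on $\partial\Omega$, such that
\begin{equation}\label{USOL}
\|n_0\|_\infty+\|c_0\|_{W^{1,\infty}(\Omega)}\le U,\qquad\|u(t)\|_\infty\le UP(t)^{1/d}\quad\text{for }t\le T,
\end{equation}
where
\[
P(t):=1+\sup_{s\le t}\|n(s)\|_\infty .
\]
The exponent $1/d$ is the one provided by the Stokes equations for $d=3$. In the next two lemmas, constants depend only on $\Omega$, $\chi$ and $U$.

\begin{lemma}\label{BASIC}
There are $C,t_*>0$ and a nondecreasing function $\Psi$ such that every $U$-solution satisfies
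\[
1+\|c(t)\|_\infty\le CP(t)^{1-2/d},\qquad\|\nabla c(t)\|_\infty\le\Psi(P(t)),
\]
and $P(t)\le U+2$ for $t\le t_*$.
\end{lemma}

\begin{proof}
We use Duhamel's formula in the variable $t/\tau$. For $\tau=0$, we freeze $u(t)$ and $n(t)$, read $t/\tau$ as $\infty$, and drop the term with $c_0$. By \eqref{NASH} and conservation of mass,
\[
\|c(t)\|_\infty\le U+\int_0^\infty e^{-s}\min\bigl\{P(t),C(1+s^{-d/2})\bigr\}\,ds\le CP(t)^{1-2/d}.
\]
For $\lambda\ge1$, write the signal equation as $\tau c_t=(\Delta-\lambda)c+n+(\lambda-1)c-u\cdot\nabla c$. By \eqref{NEU}, $X=\sup_{s\le t}\|\nabla c(s)\|_\infty$ satisfies
\[
X\le C+C\lambda^{-1/2}\bigl(\lambda P(t)+P(t)^{1/d}X\bigr).
\]
Choosing $\lambda$ large in terms of $P(t)$ gives the second bound. Finally, as long as $P\le U+2$, the flux $nS\nabla c+nu$ is bounded by a constant. So \eqref{NEU} gives $P(t)\le U+1+C\sqrt t$, and the last claim follows.
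\end{proof}

We shall rescale by means of the quantity
\begin{equation}\label{ZDEF}
Z:=\frac n{(1+c)^{1/2}}+\frac{|\nabla c|^2}{(1+c)^{3/2}},\qquad L:=\sup_{\Omega\times(0,T]}Z .
\end{equation}
The next lemma will make the fluid disappear in the limit.

\begin{lemma}\label{SUB}
Along any sequence of $U$-solutions in $\Omega$ with $P:=P(T)\to\infty$, we have $LP^{-\frac12-\frac1d}\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $L\le CP^{\frac12+\frac1d}$ along a subsequence. By \eqref{ZDEF}, the flux $F=nS\nabla c$ satisfies $|F|\le L^{3/2}\omega(c)(1+c)^{1/4}$. Since $1+c\le CP^{1-2/d}$ and $\omega(s)\to0$ as $s\to\infty$, it follows that
\[
\sup|F|=o\bigl(P^{1+1/d}\bigr).
\]
Choose $t_1\le T$ with $\|n(t_1)\|_\infty=P-1$. For large $P$ we have $t_1\ge t_*$. Let $h=\Theta P^{-2/d}$, with a constant $\Theta$ to be fixed. On $[t_1-h,t_1]$ write $n=n_1+n_2$, where $n_1$ solves the Neumann problem for $\partial_tn_1+u\cdot\nabla n_1=\Delta n_1$ with $n_1=n$ at time $t_1-h$. By \eqref{NASH}, we can fix $\Theta$ so that, for large $P$,
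\[
\|n_1(t_1)\|_\infty\le C+C\Theta^{-d/2}P\le P/2 .
\]
By \eqref{NEU} and \eqref{USOL},
\[
\|n_2(t)\|_\infty\le C\int_{t_1-h}^t(t-s)^{-1/2}\bigl(P^{1/d}\|n_2(s)\|_\infty+\sup|F|\bigr)\,ds .
\]
Since $P^{1/d}\sqrt h=\sqrt\Theta$, the singular Gronwall lemma gives $\|n_2(t_1)\|_\infty\le C(\Theta)\sqrt h\sup|F|=o(P)$. Thus $P-1\le P/2+o(P)$, which is absurd.
\end{proof}

We now prove the main a priori estimate.

\begin{proposition}\label{APRIORI}
There is $\tau_0=\tau_0(d,\chi)\in(0,1]$ with the following property. For every bounded smooth domain $\Omega$ and every $U\ge1$ there is $P_*$ such that all $U$-solutions in $\Omega$ with $\tau\le\tau_0$ satisfy $P(T)\le P_*$.
\end{proposition}

\begin{proof}
Suppose not. Then for every $k\in\mathbb N$ there are $\Omega_k$, $U_k$ and a sequence of $U_k$-solutions in $\Omega_k$ with $\tau\le1/k$ and $P=P(T)\to\infty$.

\smallskip
$\bullet$ \emph{Step 1: Rescaling.}
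Fix $k$. For each member of the sequence choose $(x_0,t_0)$ with $Z(x_0,t_0)\ge L/2$, and set
\[
a=1+c(x_0,t_0),\qquad r^2=a^{1/2}/L .
\]
By Lemmas~\ref{BASIC} and~\ref{SUB}, we have $L\to\infty$, eventually $t_0\ge t_*$, and
\[
r^2\le CP^{\frac12-\frac1d}/L=o(P^{-2/d}).
\]
Hence $r\to0$, $t_0/r^2\to\infty$ and $r\sup|u|\to0$ along the sequence. We select one member for which $r$, $r^2/t_0$ and $r\sup|u|$ are at most $1/k$, and for which $r$ is small compared with the geometry of $\Omega_k$. We attach the index $k$ to it and define, with arguments $(x_0+rx,t_0+r^2t)$ on the right,
\[
n_k=\frac{r^2n}a,\qquad c_k=\frac{1+c}a,\qquad b_k=rS\nabla c,\qquad u_k=ru .
\]
These functions satisfy
\begin{equation}\label{RESC}
\begin{aligned}
\partial_tn_k&=\Delta n_k-\nabla\cdot\bigl(n_k(b_k+u_k)\bigr),\\
\tau_k\partial_tc_k&=\Delta c_k+n_k-u_k\cdot\nabla c_k-r_k^2(c_k-a_k^{-1}),
\end{aligned}
\end{equation}
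where $\tau_k$, $r_k$ and $\sup|u_k|$ tend to zero. By \eqref{ZDEF},
\begin{equation}\label{NORM}
c_k\ge a_k^{-1},\qquad n_k\le c_k^{1/2},\qquad|\nabla c_k|\le c_k^{3/4},\qquad c_k(0,0)=1,\qquad(n_k+|\nabla c_k|^2)(0,0)\ge\tfrac12,
\end{equation}
and by \eqref{SENS},
\begin{equation}\label{BK}
|b_k|\le a_k\chi(a_kc_k-1)|\nabla c_k|\le\omega(a_kc_k-1)\,c_k^{-1/4}.
\end{equation}

If the rescaled boundary stays at bounded distance from the origin, we flatten it by boundary normal coordinates and reflect $n_k$ and $c_k$ evenly. By \eqref{BC}, the reflected functions solve \eqref{RESC} weakly, with reflected vector fields and with respect to a Lipschitz metric. By the choice of $r_k$, these metrics converge to the Euclidean one in the Lipschitz norm. So, after passing to a subsequence, we may assume in either case that \eqref{RESC}--\eqref{BK} hold in $Q_{R_k}$ with $R_k\to\infty$. We suppress the metric in the notation. We may also assume that $a_k\to a\in[1,\infty]$.

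\smallskip
$\bullet$ \emph{Step 2: The limit of $n_k$.}
If $a<\infty$, then $b_k$ is uniformly bounded by \eqref{NORM} and \eqref{BK}. If $a=\infty$, we claim that
\begin{equation}\label{NOFLUX}
n_k|b_k|\le o(1)(1+n_k)\qquad\text{uniformly}.
\end{equation}
Indeed, where $c_k\le a_k^{-1/2}$ we have $n_k|b_k|\le\Lambda c_k^{1/4}\le\Lambda a_k^{-1/8}$. Elsewhere $\omega(a_kc_k-1)=o(1)$. This factor bounds $n_k|b_k|$ where $c_k\le1$, and it bounds $|b_k|$ where $c_k\ge1$.

In both cases, $1+n_k$ solves an equation of the form \eqref{FP} with uniformly bounded drift. By \eqref{NORM}, $c_k^{1/4}$ is uniformly Lipschitz in $x$, so $n_k(x,0)\le C(1+|x|)^2$. By Lemma~\ref{LOCAL}, a subsequence of $n_k$ converges locally uniformly in $\R^d\times(-\infty,0]$ to some $n$. If $a<\infty$, then $n$ solves \eqref{FP} with a weak-$*$ limit $b$ of $b_k$. If $a=\infty$, then $n$ solves the heat equation by \eqref{NOFLUX}. We put $w=G*n$.

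\smallskip
$\bullet$ \emph{Step 3: The limit of $c_k$.}
We claim the following. Let $t\le0$, and suppose that $c_k(x,t)$ is bounded along a subsequence for some $x$. Then $w(\cdot,t)$ is finite, and along a further subsequence
\begin{equation}\label{CLIM}
c_k(\cdot,t)\to\gamma+w(\cdot,t)\quad\text{in }C^1_{\rm loc}(\R^d),\quad\text{with a constant }\gamma\ge1/a .
\end{equation}

Set $v_k(y,s)=c_k(y,t+\tau_ks)$ for $s\le0$. Then, also when $\tau_k=0$,
\[
\partial_sv_k=\Delta v_k+n_k(y,t+\tau_ks)-u_k\cdot\nabla v_k-r_k^2(v_k-a_k^{-1}).
\]
Let $\psi\ge0$ be a fixed nonzero cut-off function. Since $v_k^{1/4}$ is Lipschitz in $y$, the function $V_k(s)=1+\int v_k\psi$ controls $v_k(\cdot,s)$ and its gradient on any fixed ball. Thus $V_k'\ge-CV_k$. As $V_k(0)$ is bounded, $v_k$ is locally bounded for $s\le0$.

By interior $W^{2,1}_p$ estimates, a subsequence of $v_k$ converges locally uniformly, together with its spatial gradient, to a solution $v\ge1/a$ of
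\[
v_s=\Delta v+n(\cdot,t)\qquad\text{in }\R^d\times(-\infty,0].
\]
This solution grows at most polynomially in $y$, locally uniformly in $s$. Duhamel's formula on $(s',s)$ and the limit $s'\to-\infty$ give
\[
v(\cdot,s)\ge\frac1a+\int_0^\infty e^{\sigma\Delta}n(\cdot,t)\,d\sigma=\frac1a+w(\cdot,t).
\]
By Lemma~\ref{ANC}, $v-w(\cdot,t)$ is constant. This proves \eqref{CLIM}.

\smallskip
$\bullet$ \emph{Step 4: Conclusion.}
By \eqref{NORM}, Step 3 applies with $t=0$. So $w(\cdot,0)$ is finite and $n(0,0)+|\nabla w(0,0)|^2\ge\frac12$. In particular, $n\not\equiv0$.

If $a=\infty$, then $n$ is constant by Lemma~\ref{ANC}. Since $w(\cdot,0)$ is finite, this constant is zero, which is a contradiction.

Let $a<\infty$, and fix $(x,t)$. Along a subsequence with $c_k(x,t)\to\infty$, we have $b_k(x,t)\to0$ by \eqref{BK}. Along a subsequence on which $c_k(x,t)$ is bounded, we use \eqref{BK}, \eqref{CLIM} and $a\gamma\ge1$. Altogether,
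\[
\limsup_{k\to\infty}|b_k(x,t)|\le\chi\bigl(aw(x,t)\bigr)\,|\nabla(aw)(x,t)| .
\]
Hence $(an,b)$ satisfies the assumptions of Theorem~\ref{THM2}. Therefore $n\equiv0$, which is again a contradiction.
\end{proof}

To finish, we verify \eqref{USOL} for the velocity in \eqref{SYS}.

\begin{proof}[\bf Proof of Theorem~\ref{THM1}]
Let $\tau_0$ be as in Proposition~\ref{APRIORI}. Suppose that \eqref{USOL} holds for all $T<\Tm$ with one constant $U$. Then Proposition~\ref{APRIORI} and Lemma~\ref{BASIC} bound $n$, $c$, $\nabla c$ and $u$ uniformly on $(0,\Tm)$, and Lemma~\ref{LWP} gives $\Tm=\infty$. This proves (i).

Now let $d=3$ and $W(t)=\sup_{s\le t}\|u(s)\|_\infty$. Conservation of mass gives $\|n(s)\|_r\le CP(t)^{1-1/r}$ for $s\le t$. We use the first estimate in \eqref{STO} with $r=2$ and with $r=\frac65$, and split the time integral at $P(t)^{-2/3}$. This yields
\[
\int_0^t\|e^{-sA}\mathcal P(n\nabla\Phi)(t-s)\|_\infty\,ds\le C\int_0^\infty\min\bigl\{s^{-3/4}P(t)^{1/2},\,s^{-5/4}P(t)^{1/6}\bigr\}\,ds\le CP(t)^{1/3}.
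\]
Since $D(A^\alpha)\hookrightarrow L^\infty(\Omega)$, Duhamel's formula and the second estimate in \eqref{STO} give, for each $r>3$,
\begin{equation}\label{UEST}
W(t)\le C_1P(t)^{1/3}+C(r)|\kappa|\sup_{s\le t}\|u(s)\|_{2r}^2 ,
\end{equation}
with constants independent of $\kappa$ and $\tau$. For $\kappa=0$ this is \eqref{USOL}, and (ii) follows.

For the first statement in (iii), we may assume that $p\le6$, and we choose $r\in(3,p)$. Then $\|u\|_{2r}^2\le\|u\|_p^{p/r}\|u\|_\infty^{2-p/r}$ with $2-p/r<1$. So \eqref{UEST} and Young's inequality give \eqref{USOL}.

For the second statement, let $P_*$ be the bound of Proposition~\ref{APRIORI} for some $U\ge2C_1$ that also bounds the initial data. As long as $W\le2C_1P^{1/3}$, we have $P\le P_*$, and \eqref{UEST} gives
\[
W\le C_1P^{1/3}\bigl(1+C|\kappa|P_*^{1/3}\bigr)\le\tfrac32C_1P^{1/3}
\]
for sufficiently small $|\kappa|$. By continuity, \eqref{USOL} holds up to $\Tm$. This completes the proof.
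\end{proof}

\end{document}
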